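\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\Tr{{\mathrm{Tr}}}
\def\Norm{{\mathrm{Norm}}}
\def\PG{{\mathrm{PG}}}
\def\AG{{\mathrm{AG}}}
\def\cQ{{\mathcal Q}}
\def\cM{{\mathcal M}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cG{{\mathcal G}}
\def\cS{{\mathcal S}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\st}{star}
\DeclareMathOperator{\lin}{line}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{result}[theorem]{Result}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}
\title[Cameron-Liebler line classes]{Cameron-Liebler line classes with parameter
$x=\frac{q^2-1}{2}$ for all $q\equiv 1\pmod 4$}
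\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct Cameron-Liebler line classes of $\PG(3,q)$ with parameter
$x=\frac{q^2-1}{2}$ for every prime power $q\equiv 1\pmod 4$. Such classes were
previously known for $q\equiv 5$ or $9\pmod{12}$. Together with the modular
equality of Gavrilyuk and Metsch, this shows that $\AG(3,q)$ has a
Cameron-Liebler line class with this parameter if and only if $q\equiv 1\pmod 4$.
Furthermore, we construct affine two-intersection sets in $\AG(2,q)$ whenever $q$
is an even power of a prime $p\equiv 3\pmod 4$, extending the known case $p=3$.
Both constructions rest on an exact evaluation of the quartic character sum of an
irreducible cubic polynomial.
\end{abstract}

\maketitle

\section{Introduction}
A {\it spread} of $\PG(3,q)$ is a set of $q^2+1$ lines that partition the points.
A set $\cL$ of $x(q^2+q+1)$ lines is a {\it Cameron-Liebler line class with
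parameter} $x$ if it shares exactly $x$ lines with each spread. The notion goes
back to the work of Cameron and Liebler \cite{CL} on orbits of collineation
groups, and several equivalent definitions are given in \cite{CL,Pen}. The same
objects are studied as tight sets of the Klein quadric and as Boolean functions
of degree one; see \cite{FI} for a recent account. The set $\st(P)$ of lines on a
point $P$ and the set $\lin(\pi)$ of lines in a plane $\pi$ are classes with
parameter $1$. These two, their union when $P\notin\pi$, the empty set, and the
complements of all of these are called {\it trivial}. Since taking complements
replaces $x$ by $q^2+1-x$, one usually assumes $x\le\frac{q^2+1}{2}$.

The first nontrivial class was found by Drudge \cite{Dr}. Up to complements, the
infinite families known to us have only three parameters.
\begin{enumerate}
\item $x=\frac{q^2+1}{2}$ for odd $q$. The first such family is due to Bruen and
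Drudge \cite{BD}, and others appear in \cite{CP1,CP2,GMP}.
\item $x=\frac{q^2-1}{2}$ for $q\equiv 5$ or $9\pmod{12}$. Rodgers \cite{Rod}
found examples by computer. The infinite family was obtained by Feng, Momihara
and Xiang \cite{FMX} and, independently, by De Beule, Demeyer, Metsch and Rodgers
\cite{DDMR}.
\item $x=\frac{(q+1)^2}{3}$ for $q\equiv 2\pmod 3$, due to Feng, Momihara,
Rodgers, Xiang and Zou \cite{FMRXZ}.
\end{enumerate}
The constructions in (2) and (3) take unions of orbits of a cyclic group of order
$q^2+q+1$. They use the condition $\gcd(q-1,q^2+q+1)=1$, which fails when
$q\equiv 1\pmod 3$. To our knowledge, no class with parameter $\frac{q^2-1}{2}$
has been found for any $q\equiv 1\pmod{12}$.

In the other direction, Metsch \cite{Met} excluded the parameters
$2<x<q\sqrt[3]{q/2}-\frac23q$, and Gavrilyuk and Metsch \cite{GM} proved a
congruence modulo $q+1$ that every class must satisfy. The congruence is
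especially restrictive for classes containing no line of some plane. These are
the Cameron-Liebler line classes of the affine space $\AG(3,q)$, studied in
\cite{DMSS}. For them, $x=\frac{q^2-1}{2}$ forces $q\equiv 1\pmod 4$.

In this paper we show that this necessary condition is sufficient: there is a
Cameron-Liebler line class with parameter $\frac{q^2-1}{2}$ for every
$q\equiv 1\pmod 4$ (Theorem~\ref{thm:main}). This settles the existence problem
for this parameter in $\AG(3,q)$. In $\PG(3,q)$ it leaves open only those
$q\equiv 3\pmod 4$ for which $2$ occurs to an odd power in $q+1$
(Theorem~\ref{thm:range}). Our classes are given by a closed formula, and for
$q\equiv 5$ or $9\pmod{12}$ they are equivalent to those of \cite{FMX}. We also
extend from $p=3$ to all primes $p\equiv 3\pmod 4$ the affine two-intersection
sets of \cite{DDMR,FMX} and the symmetric tactical decompositions of \cite{DDMR}
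(Theorems~\ref{thm:aff} and \ref{thm:tac}).

We do not select orbits on the Klein quadric. Instead we identify $\AG(3,q)$ with
$\F_{q^3}$, weight each point by a quartic character, and sort the lines by their
total weight. The key fact is that on the lines missing the origin this total
takes only four values, namely a fixed Jacobi sum times a fourth root of unity.
The use of $\F_{q^3}$ and of quartic characters comes from \cite{Rod,DDMR,FMX}.
The sum in question already occurs in \cite[Section~5]{FMX}, where it is shown to
have modulus $\sqrt q$ for $q=3^{2e}$ by arguments special to characteristic $3$.
We evaluate it for all $q\equiv 1\pmod 4$ by passing to extension fields.

Section~\ref{sec:pre} fixes a model of $\PG(3,q)$ and states the known results
that we use. The character sum is evaluated in Section~\ref{sec:sum}. The line
classes are constructed in Section~\ref{sec:main}, and the affine
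two-intersection sets in Section~\ref{sec:aff}. The cases that remain open are
listed at the end.

\section{Preliminaries}\label{sec:pre}
Throughout, $F=\F_q$ and $E=\F_{q^3}$, and $\Tr$ and $\Norm$ are the trace and
the norm from $E$ to $F$.

\subsection{Preliminaries on Cameron-Liebler line classes}
We need the following two facts.

\begin{result}[\cite{CL,Pen}]\label{res:weight}
A set $\cL$ of lines of $\PG(3,q)$ is a Cameron-Liebler line class if and only if
there is a real function $w$ on the points such that $\sum_{P\in\ell}w(P)$ equals
$1$ for $\ell\in\cL$ and $0$ for every other line $\ell$.
\end{result}

\begin{result}[\cite{GM}]\label{res:GM}
Let $\cL$ be a Cameron-Liebler line class of $\PG(3,q)$ with parameter $x$. If
$n$ is the number of lines of $\cL$ in a given plane, or on a given point, then
\[
\binom{x}{2}+n(n-x)\equiv 0\pmod{q+1}.
\]
\end{result}

We take $V=E\oplus F$ as the underlying vector space of $\PG(3,q)$ and identify
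$y\in E$ with the point $\la(y,1)\ra$. The remaining points form a plane
$\pi_\infty$. Let $O$ be the point $0\in E$, and let $\cG$ be the set of lines
outside $\st(O)\cup\lin(\pi_\infty)$. Then
\begin{equation}\label{eq:sizeG}
|\cG|=(q^2-1)(q^2+q+1).
\end{equation}
The lines of $\cG$ are the affine lines $a+Fb$, with $a,b\in E$ linearly
independent over $F$, each completed by its point in $\pi_\infty$. The group
$E^*$ acts on $\PG(3,q)$ by $\mu:(y,s)\mapsto(\mu y,s)$ and preserves $\cG$.

As in \cite{Rod,FMX}, we realize the Klein quadric as
\[
\cQ^+(5,q)=\{\la(u,v)\ra:\ (0,0)\ne(u,v)\in E\times E,\ \Tr(uv)=0\}.
\]
To make the Klein correspondence explicit, consider the $F$-linear map
\begin{equation}\label{eq:klein}
\textstyle\bigwedge^2V\to E\times E,\qquad
(a,s)\wedge(b,t)\mapsto(u,v)=(a^qb^{q^2}-a^{q^2}b^q,\ sb-ta).
\end{equation}
Every element of $\bigwedge^2E$ has the form $a\wedge b$, and $u=0$ only if $a$
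and $b$ are dependent over $F$. Hence the map is bijective. Since
$\Tr(ua)=\Tr(ub)=0$, it sends the lines of $\PG(3,q)$ to points of $\cQ^+(5,q)$,
and by counting it reaches all of them. We use this bijection as the Klein
correspondence. It sends $\cG$ to the set of points with $uv\neq0$.

\subsection{Preliminaries on characters of finite fields}
Multiplicative characters are extended by the value $0$ at $0$. For characters
$\lambda,\lambda'$ of a finite field $K$, the {\it Jacobi sum} is
\[
J(\lambda,\lambda')=\sum_{y\in K}\lambda(y)\lambda'(1-y).
\]
If $\lambda$ is a character of $\F_q$, then its {\it lift} $\lambda^{(k)}$ is the
composite of $\lambda$ with the norm from $\F_{q^k}$ to $\F_q$. The lift has the
same order as $\lambda$.

\begin{theorem}[{\cite[Theorems 5.22 and 5.26]{LN}}]\label{thm:jac}
Let $\lambda$, $\lambda'$ and $\lambda\lambda'$ be nonprincipal characters of
$\F_q$. Then $|J(\lambda,\lambda')|^2=q$, and for all $k\ge1$,
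\[
J(\lambda^{(k)},\lambda'^{(k)})=-\bigl(-J(\lambda,\lambda')\bigr)^k.
\]
\end{theorem}

The next statement is the cubic case of the rationality theorem for
multiplicative character sums.

\begin{theorem}[{\cite[Theorem 5.39]{LN}}]\label{thm:L}
Let $\lambda$ be a nonprincipal character of $\F_q$, and let $f\in\F_q[t]$ be a
monic cubic polynomial without repeated roots. There are complex numbers
$\alpha_1,\alpha_2$ such that, for all $k\ge1$,
\[
\sum_{t\in\F_{q^k}}\lambda^{(k)}(f(t))=-\alpha_1^k-\alpha_2^k.
\]
\end{theorem}

\section{The character sum $S(\gamma)$ and its evaluation}\label{sec:sum}

\begin{notation}\label{nota}
Let $q\equiv1\pmod4$, and fix $\iota\in F$ with $\iota^2=-1$. We write $i$ for
the complex number $\sqrt{-1}$. Let $\chi$ be a character of $F$ of order $4$,
let $\eta=\chi^2$, and put
\[
J=J(\chi,\eta),\qquad \chi_E=\chi\circ\Norm,\qquad \eta_E=\chi_E^2.
\]
Thus $J\in\Z[i]$ and $|J|^2=q$. For $t\in F$ we have
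$\chi_E(t)=\chi(t)^3=\overline{\chi}(t)$. For $\gamma\in E\setminus F$ define
\[
S(\gamma)=\sum_{t\in F}\chi_E(t+\gamma),
\]
and for $z\in E^*$ with $\Tr(z)=0$ define
\[
\kappa(z)=\chi_E(z)\,\eta_E\bigl(1+\iota z^{(q-1)/2}\bigr).
\]
\end{notation}

As $\gamma$ varies, $\Norm(t+\gamma)$ runs through all monic irreducible cubics
in $F[t]$. So the numbers $S(\gamma)$ are the quartic character sums of these
polynomials. The goal of this section is to express them through $\kappa$ and
$J$.

\begin{lemma}\label{lem:kappa}
Let $z\in E^*$ with $\Tr(z)=0$. Then $\kappa(z)$ is a fourth root of unity that
does not depend on the choice of $\iota$, and
$\kappa(tz)=\overline{\chi}(t)\kappa(z)$ for all $t\in F^*$.
\end{lemma}
\begin{proof}
Since $z+z^q=-z^{q^2}$, we have
\[
\bigl(1+\iota z^{(q-1)/2}\bigr)\bigl(1-\iota z^{(q-1)/2}\bigr)
=1+z^{q-1}=-z^{q^2-1},
\]
which is a nonzero square in $E$. So the two factors on the left are nonzero and
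have the same quadratic character. This gives the first assertion. The second
follows because $t^{(q-1)/2}=\pm1$.
\end{proof}

We first treat a cubic that splits. The following lemma is a finite field version
of the classical evaluation of a hypergeometric function with dihedral monodromy.
Identities of this kind are well known (see \cite{FLRST}), and we include a
direct proof.

\begin{lemma}\label{lem:split}
Let $K$ be a finite field with $|K|\equiv1\pmod4$, and let $\lambda$ be a
character of $K$ of order $4$. Let $r,s\in K$ be such that $r$, $s$ and $r-s$ are
all nonzero squares or all nonsquares, and let $c\in K$ satisfy $c^2=rs$. Then
$r+s+2c\ne0$, and
\[
\sum_{t\in K}\lambda\bigl(t(t+r)(t+s)\bigr)
=2\,\overline{\lambda}(r+s+2c)\,J(\lambda,\lambda^2).
\]
\end{lemma}
\begin{proof}
Write $\epsilon=\lambda^2$, so that $\epsilon(-1)=1$. We claim that for every
$m\in K$,
\begin{equation}\label{eq:fibre}
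\sum_{t\in K^*:\ t+c^2/t=m}\epsilon(t)=\epsilon(m+2c)+\epsilon(m-2c).
\end{equation}
If $m^2-4c^2$ is a nonsquare, then both sides vanish. If it is a nonzero square,
then there are two solutions $t$. Each satisfies $t(m\pm2c)=(t\pm c)^2$, so that
$\epsilon(t)=\epsilon(m+2c)=\epsilon(m-2c)$. If $m=\pm2c$, then $t=\pm c$ is the
only solution and both sides equal $\epsilon(c)$. This proves \eqref{eq:fibre}.

Put $d_\pm=r+s\pm2c$. Then $d_+d_-=(r-s)^2\neq0$. For $t\ne0$ we have
$t(t+r)(t+s)=t^2(r+s+t+c^2/t)$. Using \eqref{eq:fibre} and setting $y=r+s+m$, we
obtain
\begin{align*}
\sum_{t\in K}\lambda\bigl(t(t+r)(t+s)\bigr)
&=\sum_{y\in K}\lambda(y)\bigl(\epsilon(y-d_-)+\epsilon(y-d_+)\bigr)\\
&=\bigl(\overline{\lambda}(d_-)+\overline{\lambda}(d_+)\bigr)J(\lambda,\epsilon).
\end{align*}
The last step uses the substitutions $y\mapsto d_\pm y$ and the equality
$\lambda\epsilon=\overline{\lambda}$. Finally, $rd_+=(r+c)^2$, and so
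\[
\lambda(d_+)^2=\epsilon(d_+)=\epsilon(r)=\epsilon(r-s)=\lambda(d_+)\lambda(d_-).
\]
Hence $\lambda(d_-)=\lambda(d_+)$, and the lemma follows.
\end{proof}

\begin{theorem}\label{thm:sum}
Let $q\equiv1\pmod4$ and $\gamma\in E\setminus F$. Then
\[
S(\gamma)=-\kappa(\gamma^q-\gamma^{q^2})\,J.
\]
In particular, $S(\gamma)/J$ is a fourth root of unity.
\end{theorem}
\begin{proof}
Put $z=\gamma^q-\gamma^{q^2}$, a nonzero element of trace $0$, and write
$\kappa=\kappa(z)$. Let
\[
f(t)=(t+\gamma)(t+\gamma^q)(t+\gamma^{q^2})\in F[t],\qquad
S_k=\sum_{t\in\F_{q^k}}\chi^{(k)}(f(t)).
\]
Then $S_1=S(\gamma)$. Let $J_k=J(\chi^{(k)},\eta^{(k)})$. Take $\alpha_1,\alpha_2$
as in Theorem~\ref{thm:L}, and set $\beta_j=-\alpha_j/J$. By
Theorem~\ref{thm:jac},
\begin{equation}\label{eq:power}
S_k/J_k=\beta_1^k+\beta_2^k\qquad(k\ge1).
\end{equation}

We now compute $S_3$ and $S_6$. Over $E$ we have
\[
f(t-\gamma^{q^2})=t(t+r)(t+s),\qquad r=z,\quad s=-z^q,\quad r-s=-z^{q^2}.
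\]
The elements $r$, $s$ and $r-s$ have the same quadratic character in $E$, and all
three are squares in $\F_{q^6}$. The element $c=\iota z^{(q+1)/2}$ of $E$
satisfies $c^2=rs$, and
\[
d:=r+s+2c=z\bigl(1+\iota z^{(q-1)/2}\bigr)^2.
\]
Thus $\chi^{(3)}(d)=\kappa$. Since $d\in E$, we also have
$\chi^{(6)}(d)=\chi^{(3)}(d^2)=\kappa^2$. Applying Lemma~\ref{lem:split} to $E$
and to $\F_{q^6}$, and using \eqref{eq:power}, we get
\[
\beta_1^3+\beta_2^3=2\overline{\kappa},\qquad
\beta_1^6+\beta_2^6=2\overline{\kappa}^{\,2}.
\]
It follows that
$(\beta_1^3-\beta_2^3)^2=2(\beta_1^6+\beta_2^6)-(\beta_1^3+\beta_2^3)^2=0$.
Therefore $\beta_1^3=\beta_2^3=\overline{\kappa}=\kappa^3$, so $\beta_1/\kappa$
and $\beta_2/\kappa$ are cube roots of unity.

By \eqref{eq:power} with $k=1$, the sum of these two cube roots of unity is
$S(\gamma)/(\kappa J)$, which lies in $\Q(i)$. Since
$\Q(i)\cap\Q(\sqrt{-3})=\Q$, the sum is rational, and so it equals $2$ or $-1$.
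Now $S(\gamma)$ is a sum of $q$ fourth roots of unity. Each of them is congruent
to $1$ modulo $1+i$ in $\Z[i]$, and $q$ is odd. Hence $S(\gamma)$ is not
divisible by $1+i$, which rules out $S(\gamma)=2\kappa J$. We conclude that
$S(\gamma)=-\kappa J$.
\end{proof}

\begin{remark}
As an illustration, let $q=13$, $\chi(2)=i$ and $\iota=5$. Then $J=-3+2i$. Choose
$\gamma$ with $\gamma^3=-2$, so that $\Norm(t+\gamma)=t^3-2$. Here $z=7\gamma$,
$\Norm(z)=3$ and $1+\iota z^6=7$, which gives $\kappa(z)=-1$. Direct summation
confirms that $\sum_{t\in F}\chi(t^3-2)=-3+2i$.
\end{remark}

\section{The line classes with parameter $x=\frac{q^2-1}{2}$}\label{sec:main}
We keep Notation~\ref{nota}. If a line $\ell\in\cG$ corresponds to $\la(u,v)\ra$
under the Klein correspondence, define
\begin{equation}\label{eq:Phi}
\Phi(\ell)=\chi_E(u/v)\,\eta_E\bigl(1+\iota(uv)^{(q-1)/2}\bigr).
\end{equation}
The right hand side is unchanged when $(u,v)$ is multiplied by an element of
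$F^*$. It equals $\eta_E(v)\kappa(uv)$, so it is a fourth root of unity by
Lemma~\ref{lem:kappa}. Put $\Phi(\ell)=0$ for $\ell\notin\cG$, and define
\[
\cG_j=\{\ell\in\cG:\ \Phi(\ell)=i^j\},\qquad \cL_j=\cG_j\cup\cG_{j+1}
\qquad(j\in\Z_4).
\]

\begin{theorem}\label{thm:main}
Let $q$ be any prime power with $q\equiv1\pmod4$. Each $\cL_j$ is a
Cameron-Liebler line class of $\PG(3,q)$ with parameter $x=\frac{q^2-1}{2}$, and
the four sets $\st(O)$, $\lin(\pi_\infty)$, $\cL_j$, $\cL_{j+2}$ partition the
lines of $\PG(3,q)$.
\end{theorem}

The proof relies on the fact that $\Phi(\ell)$ is, up to a constant factor, the
sum of $\chi_E$ over the affine points of $\ell$.

\begin{lemma}\label{lem:line}
For every line $\ell$ of $\PG(3,q)$,
\[
\sum_{y\in\ell\cap E}\chi_E(y)=-J\,\Phi(\ell).
\]
Consequently $\Phi(\mu\ell)=\chi_E(\mu)\Phi(\ell)$ for all $\mu\in E^*$.
\end{lemma}
\begin{proof}
If $\ell\subset\pi_\infty$, then the sum is empty. If $\ell\cap E=Fb$, then the
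sum is $\chi_E(b)\sum_{t\in F}\overline{\chi}(t)=0$. It remains to consider
$\ell\cap E=a+Fb$ with $\gamma=a/b\notin F$. Put $z=\gamma^q-\gamma^{q^2}$. By
Theorem~\ref{thm:sum}, the sum equals
\[
\chi_E(b)S(\gamma)=-J\,\chi_E(b)\kappa(z).
\]
By \eqref{eq:klein}, the line corresponds to $\la(u,v)\ra$ with
$u=a^qb^{q^2}-a^{q^2}b^q$ and $v=b$. Hence $uv=\Norm(b)z$, and
Lemma~\ref{lem:kappa} gives $\kappa(uv)=\overline{\chi_E}(b)\kappa(z)$. Therefore
$\chi_E(b)\kappa(z)=\eta_E(v)\kappa(uv)=\Phi(\ell)$. The last assertion follows
from the first by the substitution $y\mapsto\mu y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The statement on the partition holds because $\cG_0,\dots,\cG_3$ partition $\cG$.
By Lemma~\ref{lem:line}, an element $\mu\in E^*$ with $\chi_E(\mu)=i$ maps
$\cG_j$ onto $\cG_{j+1}$. So these four sets have equal size, and
\eqref{eq:sizeG} gives $|\cL_j|=\frac{q^2-1}{2}(q^2+q+1)$.

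Let $\cS$ be a spread and put $n_j=|\cS\cap\cG_j|$. Exactly one line of $\cS$
passes through $O$, and exactly one lies in $\pi_\infty$. Hence
\[
n_0+n_1+n_2+n_3=q^2-1.
\]
Every element of $E$ lies on exactly one line of $\cS$. Summing the identity of
Lemma~\ref{lem:line} over $\cS$, we obtain
\[
-J\bigl((n_0-n_2)+(n_1-n_3)i\bigr)=\sum_{y\in E}\chi_E(y)=0.
\]
Thus $n_0=n_2$ and $n_1=n_3$. It follows that
$|\cS\cap\cL_j|=n_j+n_{j+1}=\frac{q^2-1}{2}$ for every $j$, as required.
\end{proof}

\begin{remark}
\begin{enumerate}
\item By \eqref{eq:Phi}, the tight set of $\cQ^+(5,q)$ corresponding to $\cL_0$
consists of the points $\la(u,v)\ra$ with $uv\ne0$, $\Tr(uv)=0$ and
\[
\chi_E(u/v)\,\eta_E\bigl(1+\iota(uv)^{(q-1)/2}\bigr)\in\{1,i\}.
\]
\item The classes $\cL_0,\dots,\cL_3$ are equivalent under $E^*$. Adding
$\st(O)$ or $\lin(\pi_\infty)$ to one of them gives a class with parameter
$\frac{q^2+1}{2}$.
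\item The smallest new cases are $q=13$, $25$, $37$ and $49$, with $x=84$, $312$,
$684$ and $1200$.
\end{enumerate}
\end{remark}

We next show that the condition on $q$ cannot be weakened for classes of this
type. The nonexistence statements below are direct consequences of
Result~\ref{res:GM}; compare \cite{DMSS}.

\begin{theorem}\label{thm:range}
Let $q$ be an odd prime power and $x=\frac{q^2-1}{2}$. The following are
equivalent.
\begin{enumerate}
\item[(a)] $q\equiv1\pmod4$.
\item[(b)] For a nonincident point-plane pair $(P,\pi)$, the lines outside
$\st(P)\cup\lin(\pi)$ can be split into two Cameron-Liebler line classes with
parameter $x$.
\item[(c)] $\AG(3,q)$ has a Cameron-Liebler line class with parameter $x$; that
is, some class of $\PG(3,q)$ with parameter $x$ contains no line of some plane.
\end{enumerate}
Moreover, if $2$ occurs to an even power in $q+1$, then $\PG(3,q)$ has no
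Cameron-Liebler line class with parameter $x$.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:main} shows that (a) implies (b), and clearly (b) implies (c).
Suppose that $q\equiv3\pmod4$ and that $\cL$ is a class with parameter $x$. Let
$n$ be the number of lines of $\cL$ in a plane. We have $x\equiv0\pmod{q+1}$ and
$\binom x2=\frac{q+1}{2}\cdot\frac{q-1}{2}\cdot(x-1)$, where the last two factors
are odd. So Result~\ref{res:GM} becomes
\begin{equation}\label{eq:n}
n^2\equiv\frac{q+1}{2}\pmod{q+1}.
\end{equation}
In particular $n\ne0$, which shows that (c) implies (a). If $2^e$ exactly divides
$q+1$, then \eqref{eq:n} shows that $2^{e-1}$ exactly divides $n^2$. Hence $e$ is
odd.
\end{proof}

By Lemma~\ref{lem:line}, each $\cL_j$ is invariant under the cyclic group
$H=\{\mu\in E^*:\chi_E(\mu)=1\}$ of order $\frac{q^3-1}{4}$. This property
characterizes our classes.

\begin{proposition}\label{prop:unique}
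Let $q\equiv1\pmod4$. The only $H$-invariant Cameron-Liebler line classes
contained in $\cG$ are $\emptyset$, $\cG$ and $\cL_0,\dots,\cL_3$.
\end{proposition}
\begin{proof}
Let $\cL$ be such a class, with characteristic function $1_\cL$, and take $w$ as
in Result~\ref{res:weight}. Averaging over $H$, we may assume that $w$ is
$H$-invariant. Since $HF^*=E^*$, the function $w$ is constant on $\pi_\infty$. On
$E^*$ it has the form $c_0+2\re(c_1\chi_E)+c_2\eta_E$, with $c_0$ and $c_2$ real.
Put $T(\ell)=\sum_{y\in\ell\cap E}\eta_E(y)$ and $c=-c_1J$. By
Lemma~\ref{lem:line}, there is a real constant $C$ such that
\begin{equation}\label{eq:expand}
1_\cL(\mu\ell)=C+2\re\bigl(c\,\chi_E(\mu)\Phi(\ell)\bigr)+c_2\,\eta_E(\mu)T(\ell)
\end{equation}
for all $\ell\in\cG$ and $\mu\in E^*$. The left hand side equals its own square.
Averaging \eqref{eq:expand} and its square over $\mu$ therefore gives
\begin{equation}\label{eq:parseval}
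C=C^2+2|c|^2+c_2^2\,T(\ell)^2\qquad(\ell\in\cG).
\end{equation}

We claim that $T(\ell)^2$ is not constant on $\cG$. By \cite[Theorem~4.1]{Wat},
for every integer $m$ prime to $q$ with $|m|\le2\sqrt q$ there is an elliptic
curve over $F$ with $q+1+m$ points. If $m$ is odd, then the curve has no rational
point of order $2$, so it has an equation $y^2=f(t)$ with $f$ a monic irreducible
cubic. Writing $f(t)=\Norm(t+\gamma)$, we find that $T(\ell)=m$ for the line
$\gamma+F$. We may take $m=1$, and also $m=3$ or, when $3\mid q$, $m=5$. This
proves the claim.

It now follows from \eqref{eq:parseval} that $c_2=0$. So $1_\cL$ takes the
constant value $C+2\re(ci^k)$ on $\cG_k$. If $c=0$, then $\cL$ is $\emptyset$ or
$\cG$. Otherwise the values on $\cG_k$ and $\cG_{k+2}$ differ for some $k$, and
since they add up to $2C$, we get $2C=1$. Then $\cL$ contains exactly one of
$\cG_k$ and $\cG_{k+2}$ for every $k$, that is, $\cL=\cL_j$ for some $j$.
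\end{proof}

\begin{remark}
Suppose that $q\equiv5$ or $9\pmod{12}$. Then $H$ is generated by the elements of
norm $1$ and the fourth powers in $F^*$. By \eqref{eq:klein}, an element
$\mu\in E^*$ acts on $\cQ^+(5,q)$ as $(u,v)\mapsto(\Norm(\mu)\mu^{-1}u,\mu v)$.
The tight set of \cite[Section~4]{FMX} consists of points with $uv\neq0$. By its
definition, it is invariant under $(u,v)\mapsto(\mu^{-1}u,\mu v)$ for
$\Norm(\mu)=1$, and under $(u,v)\mapsto(u,t^4v)$ for $t\in F^*$. So it is
$H$-invariant, and by Proposition~\ref{prop:unique} it corresponds to one of the
classes $\cL_j$. Thus Theorem~\ref{thm:main} extends the family of \cite{FMX}
itself.
\end{remark}

\section{Affine two-intersection sets}\label{sec:aff}
A point set of $\AG(2,q)$ is of {\it type} $(m,n)$, where $m<n$, if the numbers
of its points on the lines of the plane are $m$ and $n$, with both occurring. For
even $q$, maximal arcs provide examples. For odd $q$ such sets are scarce. The
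planes of order $9$ were treated by computer in \cite{PR}. Sets of type
$\bigl(\frac{q-\sqrt q}{2},\frac{q+\sqrt q}{2}\bigr)$ were constructed for
$q=3^{2e}$ in \cite{DDMR,FMX}, confirming a conjecture of Rodgers. We know of no
earlier example in characteristic greater than $3$.

\begin{notation}
Let $q=p^{2e}$, where $p\equiv3\pmod4$ is prime and $e\ge1$. Then
$q\equiv1\pmod4$, so Notation~\ref{nota} applies. Put
\[
\cK=\{y\in E^*:\ \chi_E(y)\in\{1,i\}\},\qquad \cK'=E^*\setminus\cK.
\]
Define a function $h$ on the points of $\PG(3,q)$ by
$h(y)=\re\bigl((1-i)\chi_E(y)\bigr)$ for $y\in E$, and $h=0$ on $\pi_\infty$.
Thus $h=1$ on $\cK$, $h=-1$ on $\cK'$, and $h=0$ elsewhere.
\end{notation}

\begin{theorem}\label{thm:aff}
Let $q$ be an even power of a prime $p\equiv3\pmod4$, and let $\Pi\subset E$ be
an affine plane not containing $O$. Then $\cK\cap\Pi$ is a set of type
$\bigl(\frac{q-\sqrt q}{2},\frac{q+\sqrt q}{2}\bigr)$ in $\Pi\cong\AG(2,q)$.
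\end{theorem}

We first determine how $\cK$ meets the lines of $\cG$.

\begin{lemma}\label{lem:meet}
There is $j\in\Z_4$ such that $|\ell\cap\cK|=\frac{q+\sqrt q}{2}$ for all
$\ell\in\cL_j$, and $|\ell\cap\cK|=\frac{q-\sqrt q}{2}$ for all
$\ell\in\cL_{j+2}$.
\end{lemma}
\begin{proof}
The prime $p$ remains prime in $\Z[i]$, and $J\overline{J}=p^{2e}$. By unique
factorization, $-J=i^{-j}\sqrt q$ for some $j\in\Z_4$. For $\ell\in\cG$, all $q$
affine points of $\ell$ lie in $\cK\cup\cK'$. So Lemma~\ref{lem:line} gives
\[
2|\ell\cap\cK|-q=\sum_{P\in\ell}h(P)
=\sqrt q\,\re\bigl((1-i)i^{-j}\Phi(\ell)\bigr).
\]
The right hand side is $\sqrt q$ on $\cL_j$ and $-\sqrt q$ on $\cL_{j+2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aff}]
Every line of $\Pi$ belongs to $\cG$, so by Lemma~\ref{lem:meet} it contains
$\frac{q\pm\sqrt q}{2}$ points of $\cK$. Suppose that only one of these values,
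say $m$, occurs. A parallel class gives $|\cK\cap\Pi|=qm$. The lines on a point
of $\Pi\setminus\cK$ give $|\cK\cap\Pi|=(q+1)m$. This is impossible since $m>0$.
\end{proof}

For example, $\AG(2,49)$ contains a set of type $(21,28)$, and $\AG(2,121)$
contains a set of type $(55,66)$.

A {\it tactical decomposition} of $\PG(3,q)$ is a partition of the points and a
partition of the lines with two properties. The number of points of a given class
on a line depends only on the class of that line, and the number of lines of a
given class on a point depends only on the class of that point. It is
{\it symmetric} if the two partitions have equally many classes. Cameron and
Liebler \cite{CL} conjectured that only trivial symmetric decompositions exist,
and an infinite family of counterexamples with $q=3^{2e}$ was given in
\cite{DDMR}. We obtain counterexamples in every characteristic $p\equiv3\pmod4$.

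\begin{theorem}\label{thm:tac}
Let $q$ be an even power of a prime $p\equiv3\pmod4$, and let $j$ be as in
Lemma~\ref{lem:meet}. The point classes $\{O\}$, $\pi_\infty$, $\cK$, $\cK'$ and
the line classes $\st(O)$, $\lin(\pi_\infty)$, $\cL_j$, $\cL_{j+2}$ form a
symmetric tactical decomposition of $\PG(3,q)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:line}, the sum of $h$ over a line outside $\cG$ is $0$. So a
line on $O$ has $\frac{q-1}{2}$ points in each of $\cK$ and $\cK'$. Together with
Lemma~\ref{lem:meet}, this gives the first property.

The second property is clear for the point $O$, and also for the line classes
$\st(O)$ and $\lin(\pi_\infty)$. Let $P\ne O$ lie on $n_+$ lines of $\cL_j$ and
on $n_-$ lines of $\cL_{j+2}$. Then $n_++n_-$ is $q^2-1$ if $P\in\pi_\infty$, and
$q^2+q$ otherwise. The sum of $h$ over all points is $0$, so
\[
\sqrt q\,(n_+-n_-)=\sum_{\ell\ni P}\ \sum_{R\in\ell}h(R)=(q^2+q)h(P).
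\]
Hence $n_+$ and $n_-$ depend only on the class of $P$.
\end{proof}

\section*{Concluding Remarks}
We have determined all $q$ for which $\AG(3,q)$ has a Cameron-Liebler line class
with parameter $\frac{q^2-1}{2}$. The corresponding problem for $\PG(3,q)$ is not
completely solved. Theorems~\ref{thm:main} and \ref{thm:range} decide it unless
$q+1$ is exactly divisible by one of $2^3,2^5,2^7,\dots$, and we have not been
able to settle these cases. The smallest are $q=7$, $23$ and $31$. By
\eqref{eq:n}, a class for such a $q$ would have a positive even number of lines
in every plane. It would therefore contain some but not all of the lines of each
plane. So its stabilizer could not act transitively on the lines of a plane, as
the groups used here and in \cite{DDMR,FMX} do.

Our construction of affine two-intersection sets needs $J$ to be a unit multiple
of $\sqrt q$, and it gives nothing in characteristic $p\equiv1\pmod4$. We do not
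know whether $\AG(2,q)$ has a set of type
$\bigl(\frac{q-\sqrt q}{2},\frac{q+\sqrt q}{2}\bigr)$ for every odd square $q$.

\end{document}
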